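# On Thick Submanifolds of Small Codimension and Clifford Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the non-spherical closed submanifolds of a Euclidean ball that have the largest possible reach, in dimension $n\ge 7$ and codimension at most $\frac n6+2$. In codimension two the extremals are the products of two equal round spheres, as conjectured by Gromov and proved by Duan and Tian. We show that exactly two further families occur in higher codimension. The first consists of sphere bundles over a low-dimensional round sphere and has infinite-dimensional moduli. The second consists of the Clifford–Stiefel manifolds of Ferus, Karcher and Münzner. In the same range, this settles the borderline case, normal injectivity radius $\pi/4$, of the Guijarro–Wilhelm sphere theorem for submanifolds of a round sphere.

## §1. Introduction, Conventions

The topology of a closed submanifold of a ball limits the width of an embedded tube around it. Gromov has asked for the sharp form of such limits, and for the submanifolds attaining them; see [G1], [G2], [G3]. Among non-spherical manifolds of small codimension, the obvious candidates are products of two round spheres. They are indeed optimal, but from codimension three on they are not alone. Our purpose is to find all the others.

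Let $B\subset\mathbb R^{n+c}$ be the closed ball of radius $\sqrt2$ about the origin, and let $M^n\subset B$ be a closed connected smooth submanifold. We call $M$ *thick* if its reach is at least one. By ([Fe], 4.18) this means
$$\operatorname{dist}(z-x,T_xM)\le \tfrac12|z-x|^2\qquad\text{for all }x,z\in M.\tag{1.1}$$
For $M\subset\partial B$, (1.1) says that $M/\sqrt2$ has normal injectivity radius at least $\pi/4$ in the unit sphere.

The two results closest to ours are the following.

**The Guijarro–Wilhelm Connectivity Theorem 1.2** ([GW], Theorem B, for the round sphere). *A closed connected submanifold $M^n\subset S^{n+k}$ with focal radius greater than $\pi/4$ is $(n-k)$-connected. In particular it is a homotopy sphere if $k\le n/2$.*

**The Duan–Tian Rigidity Theorem 1.3** ([DT], Theorem A). *Let a closed connected $n$-manifold, $n\ge2$, not diffeomorphic to $S^n$, be immersed in $B\subset\mathbb R^{n+2}$ with normal curvatures at most one. Then it covers a product of two unit spheres.*

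Theorem 1.3 was conjectured in ([G3], §10.D). Hypersurfaces of the sphere had been treated earlier by Zühlke [Z] and Ge [Ge]. In higher codimension, Qian and Tang [QT] showed that the focal submanifolds of isoparametric hypersurfaces with four principal curvatures have the same maximal normal curvature as these products. To our knowledge, no classification of the borderline case was known for any $c\ge3$.

Standard facts about reach are collected in §2. In §3 we describe three kinds of examples: *products*, *twisted products* and *Clifford–Stiefel manifolds*. We give an exact criterion for a twisted product to be thick, and infinite-dimensional families satisfying it. In §4 and §5 we show that a thick non-spherical manifold of small codimension contains round unit spheres, and that these propagate. In §6 we compute the shape operators where two such spheres cross and restrict the dimensions of their eigenspaces. The Clifford system is constructed in §7. In §8 we deduce:

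**Theorem 8.1 (Classification).** *Let $M^n\subset B\subset\mathbb R^{n+c}$ be thick, with $n\ge7$ and $c\le\frac n6+2$. If $M$ is not homeomorphic to $S^n$, then $M\subset\partial B$ and $M$ is one of*

*i. a product of two unit spheres;*

*ii. a twisted product over $S^j$, $1\le j\le c-2$, satisfying (3.4);*

*iii. the Clifford–Stiefel manifold of a Clifford system $P_0,\dots,P_r$, $1\le r\le c-2$.*

*Conversely, all of these are thick.*

**Corollary 8.2.** *Let $M$ be as in (8.1) and not homeomorphic to $S^n$. If $H_i(M;\mathbb Z/2)=0$ for $1\le i\le c-2$, then $M$ is a product or a Clifford–Stiefel manifold. In particular, if $c=3$ and $M$ is simply connected, then $M$ is a product or the Stiefel manifold of orthonormal pairs in some $\mathbb R^l$.*

Thickness is stronger than the curvature bound of (1.3), and we do not treat immersions. We do not know the best coefficient in place of $\frac16$, but the theorem fails with $\frac14$; see (8.3).

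Our use of common tangent directions in a second variation goes back to Frankel [Fr] and Wilking [W], and is also the basis of [GW]. Proposition 5.5 is a strong maximum principle in the spirit of Bony [Bo]. In codimension two, unit semicircles on $\partial B$ are propagated by a different argument in ([DT], §3). The quartic in §7 is, up to normalization, the Cartan–Münzner polynomial of [FKM].

**Notation.** $S(V)$ is the unit sphere of a linear subspace $V$. The orthogonal complement in $V$ of a subspace or vector $W$ is $V\ominus W$. We write $T_x=T_xM$, $II$ for the second fundamental form of $M\subset\mathbb R^{n+c}$, and $d_M$ for intrinsic distance. The shape operator $A$ of a normal vector $\nu$ is given by $\langle A\xi,\eta\rangle=\langle II(\xi,\eta),\nu\rangle$. We put
$$\delta=n-c,$$
so that $\dim(T_x\cap T_y)\ge\delta$ for all $x,y\in M$. The *index* of a critical point is the number of **positive** eigenvalues of the Hessian. For a function $\Theta$ on $M\times M$, $\operatorname{Hess}\Theta[\xi,\eta]$ is the value of its Hessian quadratic form on the tangent vector $(\xi,\eta)$.

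## §2. Some remarks on thick submanifolds

Let $M$ be thick. We will use four facts.

**(2.1)** If $\nu$ is a unit normal at $x$, then $\operatorname{dist}(x+\nu,M)=1$. This restates (1.1). It implies $|II(\xi,\xi)|\le|\xi|^2$.

**(2.2)** If $|x-y|<2$, then $d_M(x,y)\le2\arcsin(|x-y|/2)<\pi$. This is ([BLW], Lemma 3).

**(2.3)** The injectivity radius of $M$ is at least $\pi$. Indeed, the sectional curvature is at most one by the Gauss equation, and closed geodesics have length at least $2\pi$ by Fenchel's theorem, so Klingenberg's lemma applies. Thus each pair in
$$\mathcal N=\{(x,y)\in M\times M: |x-y|<2\}$$
is joined by a unique minimal geodesic, which depends continuously on the pair. In particular, the two projections $\mathcal N\to M$ are homotopic.

**(2.4)** Suppose $\operatorname{dist}(p,M)=1$ and $x,y\in M$ are at distance one from $p$. A path in $M$ from $x$ to $y$ has length at least the angle $\angle xpy$. Equality holds only for a great circle arc on the unit sphere about $p$. To see this, project radially onto that sphere.

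## §3. The extremal submanifolds

A *product* is a set $S(V)+S(V')$, where $V\perp V'$ have dimension at least two.

A *Clifford system* on a subspace $U\subset\mathbb R^{n+c}$ is a collection of symmetric operators $P_0,\dots,P_r$ with $P_aP_b+P_bP_a=0$ for $a\neq b$ and $P_a^2=1$. Its *Clifford–Stiefel manifold* is
$$M=\{z\in U:\ |z|^2=2,\ \langle P_az,z\rangle=0\text{ for all }a\}.\tag{3.1}$$
It has dimension $n=\dim U-r-2$ and is connected if $n>r\ge1$. It is a focal submanifold of the isoparametric hypersurfaces of [OT] and [FKM]. For $r=1$ it is the Stiefel manifold of orthonormal pairs.

These manifolds are thick. The normal space at $x$ in $U$ is spanned by the orthogonal vectors $x,P_0x,\dots,P_rx$, each of length $\sqrt2$. Let $z\in M$ and $h=\frac12|z-x|^2$. Then $\langle z-x,x\rangle=-h$. For $P=\sum t_aP_a$ with $\sum t_a^2=1$,
$$|\langle z-x,Px\rangle|=\tfrac12|\langle P(z-x),z-x\rangle|\le h.$$
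So the normal part of $z-x$ has length at most $h$. The same computation with $r=0$ applies to products.

Now let $\mathbb R^{n+c}=V\oplus E_0\oplus W$ be an orthogonal decomposition with $\dim V=j+1\ge2$ and $E_0\ne0$. Let $W_e\subset W$, $e\in S(V)$, be a smooth family of nonzero subspaces with $W_e\cap W_{-e}=0$. The associated *twisted product over $S^j$* is
$$M=\{e+u:\ e\in S(V),\ u\in S(E_0\oplus W_e)\}.\tag{3.2}$$
For $v\in V\ominus e$, let $D_v:W_e\to W\ominus W_e$ be the derivative of the family in the direction $v$.

**Proposition 3.3.** *The twisted product (3.2) is thick if and only if, for all $e,e'\in S(V)$, $w\in W_e$ and $w'\in W_{e'}$,*
$$|w'^\perp-D_vw|^2\le h\,|w-w'|^2.\tag{3.4}$$
*Here $h=1-\langle e,e'\rangle$, $v=e'-\langle e,e'\rangle e$, and $w'^\perp$ is the component of $w'$ orthogonal to $W_e$.*

*Proof.* Let $x=e+u$ and $z=e'+u'$, where $u,u'$ have $W$-components $w,w'$. Put $h'=\frac12|u-u'|^2$, so that $\frac12|z-x|^2=h+h'$. The space $T_x$ is spanned by $(E_0\oplus W_e)\ominus u$ and the vectors $\xi+D_\xi w$ with $\xi\in V\ominus e$. Hence
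$$\operatorname{dist}(z-x,T_x)^2=h^2+h'^2+\min_\xi\big(|v-\xi|^2+|w'^\perp-D_\xi w|^2\big),$$
and (1.1) says that the minimum is at most $h|u-u'|^2$. Taking $\xi=v$ shows that (3.4) suffices.

Conversely, replace $w,w'$ by $tw,tw'$ and take the $E_0$-components of $u,u'$ on a fixed ray. The terms of order $t^2$ as $t\to0$ give (3.4). ∎

**Examples 3.5.** Let $W_e$ be the line spanned by a unit vector $\nu=\nu(e)$, and write $\nu'=\nu(e')$. By Cauchy–Schwarz, (3.4) holds provided that, for $e'\ne e$,
$$\frac{|\nu'^\perp-\langle\nu,\nu'\rangle\,d\nu(v)|^2}{|\nu'^\perp|^2}+|d\nu(v)|^2\le h.\tag{3.6}$$

(a) Take $j=1$, $e=(\cos\theta,\sin\theta)$, $W=\mathbb R^2$ and $\nu=\pm(\cos\frac\theta2,\sin\frac\theta2)$. Both the denominator and the left side of (3.6) equal $h/2$. This embeds the nonorientable $S^{n-1}$-bundle over $S^1$ with $c=3$.

(b) Take $W\cong\mathbb R\oplus V$ and $\nu=(\cos\alpha,\,e\sin\alpha)$ with $\sin^2\alpha=\frac18$. The numerator in (3.6) is at most $h^2\sin^2\alpha$, and the denominator is at least $2h\sin^2\alpha\cos^2\alpha$. So the left side is at most $\frac47h+\frac14h$. This embeds $S^j\times S^{n-j}$ with $c=j+3$.

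For every $\nu$, the vector in the numerator vanishes to second order at $e'=e$. Therefore (3.6) persists under all $C^2$-small perturbations of either example. So for each $c\ge3$ the thick twisted products have infinite-dimensional moduli.

## §4. Spheres of contact

From now on $M\subset B$ is thick. A *pole* is a unit vector $u$ with $\operatorname{dist}(u,M)=1$. For a pole $u$, put
$$L(u)=\{e\in S(u^\perp):u+e\in M\}.$$
By (2.2) and (2.4), $L(u)$ contains the short great circle arc between any two of its points that are not antipodal.

Let $e\in L(u)$ and $x=u+e$. Since $x\in\partial B$, the vector $x$ is normal at $x$. Since $x$ is a nearest point to $u$, the vector $e$ is normal too. With (2.1) this gives:

**(4.1)** Both $u$ and $e$ are normal at $u+e$. Moreover $e$ is a pole and $u\in L(e)$.

A pole $u$ is a *center* if $L(u)$ contains a pair of antipodal points.

**Lemma 4.2.** *Let $u$ be a center with $\pm e\in L(u)$, and put $x=u+e$, $y=u-e$. Let $A$ be the shape operator of $-e$ at $x$, and let $E=\ker(A-1)$. Then:*

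1. *$L(u)=S(\mathbb Re\oplus E)$.*
2. *$A\le\frac12$ on $T_x\ominus E$.*
3. *The geodesics of length at most $\pi$ from $x$ to $y$ are the semicircles $u+e\cos s+v\sin s$ with $v\in S(E)$.*

*Proof.* We have $A\le1$ by (2.1). By (2.4), $d_M(x,y)\ge\pi$, and a geodesic of length $\pi$ from $x$ to $y$ is a unit semicircle about $u$. Its initial velocity $v$ satisfies $II(v,v)=-e$, so $v\in E$. Since $v\perp u$, the semicircle lies in $u+L(u)$.

Let $\xi\in T_x$ be a unit vector with $\sigma=\langle A\xi,\xi\rangle>\frac12$, and put $\gamma(t)=\exp_x t\xi$. Then
$$|\gamma(t)-y|^2=4-(2\sigma-1)t^2+O(t^3).$$
For small $t>0$, (2.2) gives
$$d_M(\gamma(t),y)\le\pi-t\sqrt{2\sigma-1}+O(t^2).$$
Hence $d_M(x,y)=\pi$. By the first variation formula, some minimal geodesic from $x$ to $y$ has initial velocity $v$ with $\langle v,\xi\rangle\ge\sqrt{2\sigma-1}$.

Since $v\in E$, we cannot have $\xi\perp E$, which proves 2. If $\xi\in E$, then $v=\xi$. This proves 3 and the inclusion $\supset$ in 1. Finally, if $e'\in L(u)\setminus\{\pm e\}$, the arc from $x$ to $u+e'$ lies in $M$. Its initial velocity lies in $E$, so $e'\in\mathbb Re\oplus E$. ∎

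For a center $u$ we write $L(u)=S(V_u)$ and $j(u)=\dim L(u)\ge0$. Lemma 4.2 then applies at every $e\in L(u)$, with $E=V_u\ominus e$. We call $u$ *small* if $j(u)<\delta$.

## §5. The midpoint function

On $M\times M$ put
$$u=\tfrac12(x+y),\qquad e=\tfrac12(x-y),\qquad\Phi=|u|^2.$$
Then $|u|^2+|e|^2\le2$, with equality only if $x,y\in\partial B$. Also $\mathcal N=\{|e|<1\}$.

Let $Z$ be the compact set of critical points of $\Phi$ with $|u|\ge1$ and $|e|\ge1$. At such a point $u$ and $e$ are orthonormal. Since $u$ and $x$ are normal at $x$, so is $e$, and $u=x-e$ is a pole by (2.1). With (4.1) we obtain
$$Z=\{(u+e,u-e):\ u\text{ is a center},\ e\in L(u)\}.\tag{5.1}$$

Consider a function $\Theta=|u-a|^2+\psi(e)$, where $a$ is a fixed vector, and put $b=\frac12\nabla\psi(e)$. At a critical point of $\Theta$ on $M\times M$, for a unit vector $\xi\in T_x\cap T_y$,
$$\begin{aligned}\operatorname{Hess}\Theta[\xi,\xi]&=2+\langle u-a+b,II_x(\xi,\xi)\rangle+\langle u-a-b,II_y(\xi,\xi)\rangle\\&\ge2-2\sqrt{|u-a|^2+|b|^2}.\end{aligned}\tag{5.2}$$
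If the right side is positive, the index is at least $\delta$.

**Lemma 5.3.** *Let $z=(u+e,u-e)\in Z$ and $j=j(u)$. There are coordinates $(s,t)\in\mathbb R^j\times\mathbb R^{2n-j}$ on $M\times M$ centered at $z$, and arbitrarily small boxes $\{|s|\le s_0,\ |t|\le t_0\}$, with these properties:*

1. *On each slice $t=\text{const}$, $\Phi$ has positive definite Hessian in $s$ and an interior minimum $p(t)$, with $p(0)=z$.*
2. *$\Phi(p(t))\le1$, with equality only if $p(t)\in Z$.*

*Consequently $z$ has index $j$, and $j(u)$ is locally constant on $Z$.*

*Proof.* Write $z=(x,y)$ and $E=V_u\ominus e$. Choose coordinates whose slice $t=0$ is $s\mapsto(\exp_xs,\exp_ys)$, $s\in E$. On this slice $\Phi=1+\sin^2|s|$, which gives 1.

We claim that, in a suitably small box, no slice lies in $\mathcal N$. If pairs in $\mathcal N$ converge to $z$, their minimal geodesics subconverge to a semicircle as in (4.2). For $j=0$ there is no such semicircle, and the claim follows.

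For $j\ge1$, it follows that near $z$ the initial velocity of the minimal geodesic has nonzero projection to $E$. This defines a continuous map to $S(E)$ on the part of $\mathcal N$ near $z$. The boundary of the slice $t=0$ lies in $\mathcal N$, and there the map is $s\mapsto s/|s|$. If $t_0$ is small, the boundary of every slice lies in $\mathcal N$, and the map on it is homotopic to this one. So it does not extend over the slice, which proves the claim.

Outside $\mathcal N$ we have $\Phi\le1$, so $\Phi(p(t))\le1$. If equality holds, then $p(t)\notin\mathcal N$, because the minimum on the slice is unique. Also $t$ maximizes $\Phi\circ p$, so after shrinking $t_0$ the point $p(t)$ is critical. This proves 2.

The Hessian at $z$ is positive on a $j$-plane and nonpositive on the tangent space to the image of $p$. Thus the index is $j$. The index is lower semicontinuous on $Z$, while $j=\dim\ker(A-1)$ is upper semicontinuous. ∎

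**Proposition 5.4.** *Either $M$ is $(\delta-1)$-connected or it has a small center.*

*Proof.* For $\eta>0$ put $\Theta_\eta=|u|^2-\eta|e|^2$. Note that $\{\Theta_\eta>1-\eta\}\subset\mathcal N$.

Suppose that, for some $\eta$, all critical points in $\{\Theta_\eta\le1-\eta\}$ have index at least $\delta$. By compactness the same holds up to a slightly higher level. Approximate $\Theta_\eta$ by a Morse function. Then $M\times M$ is obtained, up to homotopy, from a superlevel set contained in $\mathcal N$ by attaching cells of dimension at least $\delta$. So for $\varphi:S^i\to M$ with $i<\delta$, the map $(\varphi,\mathrm{const})$ deforms into $\mathcal N$. By (2.3), $\varphi$ is null-homotopic.

Otherwise, for every $\eta$ there is a critical point of index less than $\delta$ with $\Theta_\eta\le1-\eta$. By (5.2) it satisfies $|u|^2\ge1-2\eta^2$, and hence $|e|^2\ge1-2\eta$. A limit of such points as $\eta\to0$ lies in $Z$ and has index less than $\delta$. Its midpoint is a small center by (5.3). ∎

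**Proposition 5.5 (Propagation).** *If $u_0$ is a small center, then every $e_0\in L(u_0)$ is a center.*

*Proof.* Suppose not. Then $L(e_0)$ is compact, convex and has no antipodal pair. So there is a unit vector $w$ with $\langle\cdot,w\rangle>0$ on $L(e_0)$.

Put $j=j(u_0)$ and let $Z_j\subset Z$ be the compact set where $j(u)=j$. By compactness, $\langle u,w\rangle>0$ at all points of $Z_j$ whose $e$-coordinate is close to $e_0$. Hence, for a large constant $K$, the function
$$g=-2\langle u,w\rangle-K|e-e_0|^2$$
attains its maximum on $Z_j$ at a point $z_1$ where $\gamma:=\langle u,w\rangle>0$.

Take a box as in (5.3) at $z_1$, meeting $Z$ only in $Z_j$. For $\epsilon>0$ put
$$g_1(z)=g(z)-|z-z_1|^4,\qquad\Psi_\epsilon=\Phi+\epsilon g_1.$$
For small $\epsilon$, $\Psi_\epsilon$ has on each slice a nondegenerate interior minimum $p_\epsilon(t)=p(t)+O(\epsilon)$. Uniformly in $t$,
$$\Phi(p_\epsilon(t))=\Phi(p(t))+O(\epsilon^2),\qquad\Psi_\epsilon(p_\epsilon(t))=\Phi(p(t))+\epsilon g_1(p(t))+O(\epsilon^2).\tag{5.6}$$

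Let $t_\epsilon$ maximize $\Psi_\epsilon\circ p_\epsilon$, and put $z_\epsilon=p_\epsilon(t_\epsilon)$. Compare with $t=0$ and use $\Phi\circ p\le1$. This gives
$$\Phi(p(t_\epsilon))\to1,\qquad g_1(p(t_\epsilon))\ge g(z_1)-O(\epsilon).$$
So every limit point of $z_\epsilon$ lies in $Z_j$ and satisfies $g_1\ge g(z_1)$. It must be $z_1$. For small $\epsilon$, then, $t_\epsilon$ is interior, and $z_\epsilon$ is a critical point of $\Psi_\epsilon$ of index at most $j$.

On the other hand,
$$\Psi_\epsilon=|u-\epsilon w|^2-\epsilon K|e-e_0|^2-\epsilon^2-\epsilon|z-z_1|^4.$$
At $z_\epsilon$, the last term has first and second derivatives $o(\epsilon)$. By (5.6) we have $|u|^2\le1+O(\epsilon^2)$ there, so $|u-\epsilon w|^2\le1-2\gamma\epsilon+o(\epsilon)$. The computation (5.2), with $b=O(\epsilon)$, gives
$$\operatorname{Hess}\Psi_\epsilon[\xi,\xi]\ge2\gamma\epsilon-o(\epsilon)>0$$
for all unit $\xi\in T_x\cap T_y$. Thus the index is at least $\delta>j$, a contradiction. ∎

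## §6. Adjacent centers and dimension restrictions

Two centers $u,e$ are *adjacent*, or *neighbors*, if $e\in L(u)$. This relation is symmetric by (4.1).

**Lemma 6.1.** *Let $u,e$ be adjacent centers and $x=u+e$. Then $V_u\perp V_e$, and there is an orthogonal decomposition*
$$T_x=(V_u\ominus e)\oplus(V_e\ominus u)\oplus F(u,e).$$
*The shape operator $A$ of $-e$ equals $1,0,\frac12$ on the three summands, and the shape operator of $-u$ is $1-A$. Moreover*
$$F(u,e)\perp T_{u-e},\qquad F(u,e)\perp T_{e-u}.\tag{6.2}$$
*In particular $\dim F(u,e)\le c-2$.*

*Proof.* Let $A'$ be the shape operator of $-u$. The function $|z|^2$ on $M$ is maximal at $x$, so $A+A'-1\ge0$. For $v\in E=V_u\ominus e$ we have $II(v,v)=-|v|^2e$. Thus $v$ lies in the kernel of $A+A'-1$, and $A'v=0$. This uses only that $u$ is a center.

Symmetrically, $A'=1$ and $A=0$ on $V_e\ominus u$. So the first two summands are orthogonal, and $V_u\perp V_e$. On their complement $F$, (4.2) gives $A,A'\le\frac12$. Hence $A=A'=\frac12$ on $F$.

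Put $y=u-e$. At $(x,y)$,
$$\operatorname{Hess}\Phi[\xi,\eta]=\tfrac12|\xi+\eta|^2+\langle u,II_x(\xi,\xi)\rangle+\langle u,II_y(\eta,\eta)\rangle.$$
The space $E$ lies in the kernels of the last two forms. So the Hessian is the direct sum of its restrictions to $E\times E$ and to $(T_x\ominus E)\times(T_y\ominus E)$. The first has index $j(u)$, so the second is nonpositive by (5.3).

For $\xi\in F$ the second form vanishes on $(\xi,0)$, which therefore lies in its kernel. Pairing with $(0,\eta)$ gives $\xi\perp T_y\ominus E$, and so $\xi\perp T_y$. The other half of (6.2) follows by exchanging $u$ and $e$. Finally, $F$, $u$ and $e$ are mutually orthogonal and all normal at $y$, which bounds $\dim F$. ∎

When adjacent centers $u,e$ vary continuously, $j(u)$ and $j(e)$ are locally constant by (5.3). The summands in (6.1) are eigenspaces of $A$. Hence $V_u$, $V_e$ and $F(u,e)$ vary as smoothly as $(u,e)$ does.

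**Lemma 6.3.** *Let $G(p)$, $p\in S^a$, be a continuous family of $g$-dimensional subspaces of a Euclidean space $X$, with $g>0$ and $G(p)\cap G(-p)=0$. Then $a\le\dim X-g$.*

*Proof.* The bundle $G$ is trivial over an equator $S^{a-1}$. So the bundle $G(p)\oplus G(-p)$ on $\mathbb{RP}^{a-1}$ is a sum of $g$ trivial and $g$ tautological line bundles. Its orthogonal complement $R$ in $X$ has rank $\dim X-2g$. The total Stiefel–Whitney class of $R$ satisfies
$$(1+\omega)^g\,w(R)=1\quad\text{in }(\mathbb Z/2)[\omega]/(\omega^a).$$
The left side has degree at most $\dim X-g$. If this were less than $a$, the identity would hold in $(\mathbb Z/2)[\omega]$, which is impossible. ∎

**Lemma 6.4.** *Let $u$ be a small center and $e\in L(u)$, so that $\pm e$ are centers by (5.5). Put $j=j(u)$ and $f=\dim F(u,e)$.*

1. *Every unit vector $u'\in V_e\cap V_{-e}$ is a center with $j(u')=j$.*
2. *If $f>0$, then $2j\ge n-2c+4$.*

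*Proof.* Both $T_{u+e}$ and $T_{u-e}$ are orthogonal to $u$ and $e$, so they meet in dimension at least $\delta+2$. By (6.2) their intersection is $(V_u\ominus e)\oplus(C\ominus u)$, where $C=V_e\cap V_{-e}$. Hence $\dim S(C)\ge\delta+2-j>0$.

Each $u'\in S(C)$ is a pole with $\pm e\in L(u')$, so it is a center. Since $S(C)$ is connected, (5.3) gives 1.

For 2, apply (6.3) to the spaces $F(u',e)$, $u'\in S(C)$. By (6.2), $F(u',e)\perp F(-u',e)$. These spaces lie in $(V_e\oplus\mathbb Re)^\perp$, which has dimension $c-2+j+f$. Thus $\delta+2-j\le c-2+j$. ∎

**Proposition 6.5.** *Suppose $F(u,e)=0$ for some small center $u$ and some $e\in L(u)$. Then $M$ is a round sphere, a product, or a twisted product over $S^j$ with $j\le c-2$.*

*Proof.* Put $j=j(u)$ and $V=V_u$. If $j=0$, then $e+L(e)$ is an $n$-sphere in $M$, so it equals $M$.

Let $j\ge1$. Every $e'\in S(V)$ is a center with $j(e')=n-j$, and the spaces $V_{e'}\subset V^\perp$ vary smoothly. The union of the spheres $e'+S(V_{e'})$ is a closed $n$-dimensional submanifold of $M$, so it equals $M$. In particular, the $V$-component of every point of $M$ has length one.

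Let $u'$ be a unit vector in $V_{e'}\cap V_{-e'}$. Since $u'\perp V$, the last remark gives $L(u')\subset S(V)$. By (6.4), equality holds. Thus $u'\in V_{e''}$ for every $e''\in S(V)$. So $E_0=V_{e'}\cap V_{-e'}$ does not depend on $e'$, and it contains $u$.

Put $W=(V\oplus E_0)^\perp$, $W_{e'}=V_{e'}\ominus E_0$ and $g=\dim W_{e'}$. Then $\dim W=c-2+g$. If $g=0$, $M$ is a product. Otherwise $M$ is a twisted product, and (6.3) gives $j\le c-2$. ∎

## §7. The Clifford system

Throughout this section $n\ge7$ and $c\le\frac n6+2$. We assume that small centers exist, and that $F(u,e)\ne0$ for every small center $u$ and every $e\in L(u)$.

Fix such a pair and put $j=j(u)$, $j'=j(e)$ and $f=n-j-j'$. Then $1\le f\le c-2$. By (6.4), $j\ge2(c-2)$. Also $j\ge c$: this follows from the previous bound if $c\ge4$, and from $2j\ge n-2\ge5$ if $c=3$. Hence $j'=n-j-f<\delta$, so $e$ is small as well. By symmetry,
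$$j,\,j'\ge\max(2f,\,c).\tag{7.1}$$

Let $\mathcal A_+$ and $\mathcal A_-$ be the sets of centers reached from the fixed $u$ by chains of adjacent centers of even and odd length, respectively. The function $j(\cdot)$ is constant on each sphere $L(\cdot)$ that occurs. It therefore equals $j$ on $\mathcal A_+$ and $j'$ on $\mathcal A_-$, and all these centers are small. Each neighbor of one of them has a great sphere as its set of neighbors, so $V_{-a}=V_a$ for all $a\in\mathcal A_\pm$. The two sets play symmetric roles below.

Let $u\in\mathcal A_+$, $e_0\in L(u)$ and $w\in V_{e_0}\ominus u$. The spaces $V_{u'}$ depend smoothly on $u'\in L(e_0)$. Let
$$\Lambda_w:V_u\to V_u^\perp$$
be their derivative at $u$ in the direction $w$. It is linear in $w$, and $\Lambda_we_0=0$. For $e\in L(u)$, let $w_e$ be the component of $w$ orthogonal to $V_e$.

**Lemma 7.2.** *For $e\in L(u)$,*
$$\Lambda_we\perp V_e,\qquad w_e+\Lambda_we\in F(u,e),\qquad|w_e|=|\Lambda_we|.$$
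*Moreover $V_{e_0}\cap V_e$ has codimension at most $f$ in $V_{e_0}$.*

*Proof.* Choose curves $u(t)\in L(e_0)$ and $e(t)\in L(u(t))$ through $u$ and $e$, with velocities $w$ and $\Lambda_we$. Since $u(t)\pm e(t)\in M$, we have $w\pm\Lambda_we\in T_{u\pm e}$.

We have $w\perp V_u$ by (6.1). Differentiating $\langle u(t),e(t)\rangle=0$ therefore gives $\Lambda_we\perp u$. The vector $e(t)$ is normal at $u(t)+e(t)$. By the Weingarten equation, the tangential part of $\Lambda_we$ at $u+e$ lies in the image of $A$. So it is orthogonal to $\ker A=V_e\ominus u$. This proves $\Lambda_we\perp V_e$.

The vector $w-w_e$ lies in $V_e\ominus u=V_{-e}\ominus u$, so it is tangent at both points $u\pm e$. Thus $w_e\pm\Lambda_we\in T_{u\pm e}$. Being orthogonal to $V_u$ and $V_e$, the vector $w_e+\Lambda_we$ lies in $F(u,e)$. By (6.2) it is orthogonal to $w_e-\Lambda_we$, which gives the equality of norms.

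For the last claim we may write $e=e_0\cos s+v\sin s$, with $v\in S(V_u\ominus e_0)$ and $0<s<\pi$. Then $\Lambda_we=\sin s\,\Lambda_wv$. The first assertion holds for all such $s$, and letting $s\to0$ gives $\Lambda_wv\perp V_{e_0}$. So if $w_e+\Lambda_we=0$, then
$$|w_e|^2=\langle w,w_e\rangle=-\langle w,\Lambda_we\rangle=0.$$
The kernel of the linear map $w\mapsto w_e+\Lambda_we$, from $V_{e_0}\ominus u$ to $F(u,e)$, therefore lies in $V_e$. Since also $u\in V_e$, the claim follows. ∎

**Lemma 7.3.** *There are orthogonal subspaces $V_+,V_-$ with $\mathcal A_\pm=S(V_\pm)$. For $a\in\mathcal A_+$ and $b\in\mathcal A_-$,*
$$\operatorname{dist}(a,V_b)=\operatorname{dist}(b,V_a).\tag{7.4}$$

*Proof.* Suppose $a,a'\in\mathcal A_+$ have a common neighbor, and so do $a',a''$. By (7.2), with the roles of $\mathcal A_\pm$ exchanged, and by (7.1),
$$\dim(V_a\cap V_{a'}\cap V_{a''})\ge j+1-2f\ge1.$$
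So $a$ and $a''$ have a common neighbor. By induction, any two elements of $\mathcal A_+$ lie on one great sphere $L(b)\subset\mathcal A_+$. Hence $\mathcal A_+=S(V_+)$ for a subspace $V_+$. Likewise $\mathcal A_-=S(V_-)$.

Given $a$ and $b$, choose $u_0\in L(b)$ and a common neighbor $e_0$ of $u_0$ and $a$. Then $a\in V_{e_0}$ and $b\in V_{u_0}$, so $a\perp b$ by (6.1).

Choose great circles through $a$ and $b$ of the form
$$u(t)=u_0\cos t+w\sin t\in L(e_0),\qquad e(s)=e_0\cos s+v\sin s\in L(u_0).$$
Since $u_0\in V_{e(s)}$, (7.2) gives
$$\operatorname{dist}(u(t),V_{e(s)})=\lambda\,|\sin s\sin t|,\qquad\lambda=|\Lambda_wv|.$$
Symmetrically, $\operatorname{dist}(e(s),V_{u(t)})=\lambda'|\sin s\sin t|$ for a constant $\lambda'$. Put $s=\pi/2$ in the last formula and let $t\to0$. The definition of $\Lambda_w$ gives $\lambda'=|\Lambda_wv|=\lambda$. ∎

For nonzero $a\in V_+$ and $b\in V_-$, (7.4) allows us to define
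$$q(a,b)=|b|^2\operatorname{dist}(a,V_{b/|b|})^2=|a|^2\operatorname{dist}(b,V_{a/|a|})^2.\tag{7.5}$$
Extend $q$ by zero. It is a quadratic form in each variable separately, so it is a polynomial. It follows that
$$M_0=\{a+b:\ a\in S(V_+),\ b\in S(V_-),\ q(a,b)=0\}\subset M$$
is a smooth sphere bundle over both $S(V_+)$ and $S(V_-)$. Computing its dimension in both ways gives $\dim M_0=j+j'+r$, where
$$r=\dim V_+-j'-1=\dim V_--j-1\le f.$$

**Lemma 7.6.** *We have $r=f$, and hence $M=M_0$.*

*Proof.* Fix $u\in\mathcal A_+$. For $e\in L(u)$ put $F_0(e)=F(u,e)\cap T_{u+e}M_0$. This is an $r$-dimensional subspace of the $2r$-dimensional space
$$R=(V_+\ominus V_e)\oplus(V_-\ominus V_u).$$
The space $R$ is the same for $e$ and $-e$. By (6.2), $F_0(e)\oplus F_0(-e)=R$.

Put $G(e)=F(u,e)\ominus F_0(e)$. By (6.2), $G(e)$ is orthogonal to $F_0(-e)$ and to $G(-e)$. Hence it lies in $(V_+\oplus V_-)^\perp$, which has dimension $c-2+f-2r$. If $f>r$, then (6.3) gives $j\le c-2-r$, contradicting (7.1). ∎

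**Proposition 7.7.** *$M$ is the Clifford–Stiefel manifold of a Clifford system $P_0,\dots,P_r$ on $U=V_+\oplus V_-$.*

*Proof.* The space $U$ is the linear span of $M$ and has dimension $n+r+2$. For $z=a+b\in U$ put
$$H(z)=(|a|^2-|b|^2)^2+4q(a,b).$$
Then $0\le H\le|z|^4$, and the zero set of $H$ on $S(U)$ is $M/\sqrt2$. By (7.5), $|\nabla_aq|^2=4|b|^2q$ and $|\nabla_bq|^2=4|a|^2q$. With Euler's identity this gives
$$|\nabla H|^2=16|z|^2H.$$

On $S(U)$ write $H=\sin^22\theta$, with $0\le\theta\le\pi/4$. Then $|\nabla\theta|=1$ wherever $0<\theta<\pi/4$, so near $M/\sqrt2$ the function $\theta$ is the distance from it. On a unit speed great circle leaving $M/\sqrt2$ orthogonally, we thus have $H=\sin^22t$ for small $t$. By analyticity this holds for all $t$, in particular for $t=\pi/2$. So for $x\in M$ the $r$-sphere
$$Y_x=\{y\in U:\ y\perp x,\ y\perp T_x,\ |y|^2=2\}$$
lies in $M$.

For $y\in Y_x$, the vectors $u=\frac12(x+y)$ and $e=\frac12(x-y)$ are orthonormal and normal at $x$. By (2.1), $u$ is a center. The sphere $Y_x$ is connected, and $u\in\mathcal A_+$ for one choice of $y$. So $j(u)=j$ for every $y$, and all of this section applies to the pair $(u,e)$.

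We obtain an orthogonal splitting $U=V'_+\oplus V'_-$ with $u\in V_+'$, $e\in V_-'$ and $M\subset S(V'_+)+S(V'_-)$. Let $P_y$ be $\pm1$ on $V'_\pm$. Then
$$P_y^2=1,\qquad P_yx=y,\qquad\langle P_yz,z\rangle=0\ \text{ for all }z\in M.\tag{7.8}$$

Let $\mathcal P$ be the space of symmetric operators on $U$ whose quadratic forms vanish on $M$. For $P\in\mathcal P$ and $z\in M$, differentiation gives
$$Pz\in\operatorname{span}Y_z,\qquad\langle P\xi,\xi\rangle=-\langle Pz,II(\xi,\xi)\rangle\quad(\xi\in T_z).$$

Fix $x$. We claim that $P\mapsto Px$ is injective on $\mathcal P$. If $Px=0$, the quadratic form of $P$ vanishes on $T_x\oplus\mathbb Rx$, which has codimension $r+1$ in $U$. So $\operatorname{rank}P\le2r+2$.

Suppose $Pz\ne0$ for some $z\in M$. Then $Pz$ is a nonzero multiple of $u-e$, for adjacent centers $u,e$ as above with $u+e=z$. By (6.1), the form of $P$ on $T_z$ is a nonzero multiple of $2A-1$. Its rank is $j+j'\ge2c>2r+2$, a contradiction. So $P$ vanishes on $M$, and $P=0$.

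By (7.8), $P\mapsto Px$ is an isomorphism from $\mathcal P$ onto $\operatorname{span}Y_x$, and
$$P^2=\tfrac12|Px|^2\cdot1\qquad\text{for all }P\in\mathcal P.$$
By polarization, the operators corresponding to $r+1$ mutually orthogonal points of $Y_x$ form a Clifford system. Its Clifford–Stiefel manifold is connected, has dimension $n$ and contains $M$. So it equals $M$. ∎

## §8. The classification

**Theorem 8.1 (Classification).** *Let $M^n\subset B\subset\mathbb R^{n+c}$ be thick, with $n\ge7$ and $c\le\frac n6+2$. If $M$ is not homeomorphic to $S^n$, then $M\subset\partial B$, and $M$ is a product, a twisted product over $S^j$ with $1\le j\le c-2$ satisfying (3.4), or a Clifford–Stiefel manifold with $1\le r\le c-2$. Conversely, all of these are thick.*

*Proof.* The hypotheses give $\delta>n/2$. If $M$ were $(\delta-1)$-connected, it would be a homotopy sphere by Poincaré duality, and so homeomorphic to $S^n$ by [S]. Thus $M$ has a small center by (5.4).

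If $F(u,e)=0$ for some small center $u$ and some $e\in L(u)$, apply (6.5) and (3.3). Otherwise apply (7.7), where $r=f$ lies between $1$ and $c-2$. The converse was proved in §3. ∎

A center has more than one nearest point on $M$, at distance one. So in this range of dimensions, a submanifold of the unit ball not homeomorphic to a sphere has reach at most $1/\sqrt2$, and (8.1) lists the cases of equality.

**Corollary 8.2.** *Let $M$ be as in (8.1) and not homeomorphic to $S^n$. If $H_i(M;\mathbb Z/2)=0$ for $1\le i\le c-2$, then $M$ is a product or a Clifford–Stiefel manifold. In particular, if $c=3$ and $M$ is simply connected, then $M$ is a product or the Stiefel manifold of orthonormal pairs in some $\mathbb R^l$.*

*Proof.* A unit vector in $E_0$ gives a section of a twisted product over $S^j$. So such a manifold has $H_j\ne0$. If $c=3$, a Clifford–Stiefel manifold in (8.1) has $r=1$. ∎

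**Remark 8.3.** Consider the homogeneous isoparametric family in $S^{31}$ with multiplicities $(6,9)$. Its $24$-dimensional focal submanifold has normal injectivity radius $\pi/4$. After scaling it is thick, with $c=8=\frac n4+2$.

It has mod $2$ homology in degrees $0,9,15,24$ and spans $\mathbb R^{32}$. So it is not a sphere, a product, or a twisted product over $S^j$ with $j\le6$. Nor is it a Clifford–Stiefel manifold, because the family defined by a Clifford system with $r=6$ on $\mathbb R^{32}$ is inhomogeneous; see [FKM], [C]. Thus $\frac16$ cannot be replaced by $\frac14$ in (8.1).

## References

[BLW] Boissonnat, J.-D., A. Lieutier and M. Wintraecken, *The reach, metric distortion, geodesic convexity and the variation of tangent spaces*, J. Appl. Comput. Topol. **3** (2019), pp. 29–58.

[Bo] Bony, J.-M., *Principe du maximum, inégalité de Harnack et unicité du problème de Cauchy pour les opérateurs elliptiques dégénérés*, Ann. Inst. Fourier **19** (1969), pp. 277–304.

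[C] Chi, Q.-S., *Isoparametric hypersurfaces with four principal curvatures, III*, J. Differential Geom. **94** (2013), pp. 469–504.

[DT] Duan, L. and R. Tian, *Sharp normal curvature bounds for codimension-two immersions in a ball*, arXiv:2612.46092.

[Fe] Federer, H., *Curvature measures*, Trans. Amer. Math. Soc. **93** (1959), pp. 418–491.

[FKM] Ferus, D., H. Karcher and H. F. Münzner, *Cliffordalgebren und neue isoparametrische Hyperflächen*, Math. Z. **177** (1981), pp. 479–502.

[Fr] Frankel, T., *Manifolds with positive curvature*, Pacific J. Math. **11** (1961), pp. 165–174.

[Ge] Ge, J., *Gehring link problem, focal radius and over-torical width*, arXiv:2102.05901.

[G1] Gromov, M., *Metric inequalities with scalar curvature*, Geom. Funct. Anal. **28** (2018), pp. 645–726.

[G2] Gromov, M., *Curvature, Kolmogorov diameter, Hilbert rational designs and overtwisted immersions*, arXiv:2210.13256.

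[G3] Gromov, M., *Lectures on immersions with controlled curvatures*, arXiv:2511.01796.

[GW] Guijarro, L. and F. Wilhelm, *A softer connectivity principle*, arXiv:1812.01021.

[OT] Ozeki, H. and M. Takeuchi, *On some types of isoparametric hypersurfaces in spheres I*, Tôhoku Math. J. **27** (1975), pp. 515–559.

[QT] Qian, C. and Z. Tang, *Isoparametric foliations, a problem of Eells–Lemaire and conjectures of Leung*, arXiv:1407.0539.

[S] Smale, S., *Generalized Poincaré's conjecture in dimensions greater than four*, Ann. of Math. **74** (1961), pp. 391–406.

[W] Wilking, B., *Torus actions on manifolds of positive sectional curvature*, Acta Math. **191** (2003), pp. 259–297.

[Z] Zühlke, P., *Homotopical and topological rigidity of hypersurfaces of spherical space forms*, arXiv:1807.03429.
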